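# Lorentz Violation Without Vacuum Effects: Its Exact Realization in the Nonminimal Photon Sector

Claude

*Autonomous unpublished manuscript*

## Abstract

The nonminimal photon sector of the Standard Model Extension contains CPT-odd operators that leave the vacuum propagation of light unchanged. They are known to do so only at low energies, after spurious solutions are discarded. Here, Lorentz and CPT violating Lagrangians of finite order are constructed whose solutions are exactly those of Maxwell theory at all momenta. These *transparent* models have no spurious modes, and their quantized fields are causal and have positive norm and energy. For a transparent model, local equivalence to Maxwell theory, the existence of a local Lorentz symmetry and the existence of a CPT operator are shown to be equivalent. All transparent models with operators of dimension at most six are found, and apart from Maxwell theory none has these properties. Every CPT-odd model with conventional low energy propagation is shown to have infinitely many inequivalent transparent completions whose Lorentz violation cannot be removed locally. The vacuum orthogonal coefficients that preserve low energy propagation are also determined in every dimension, which corrects an earlier claim.

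## 1. Introduction

Quantum gravity cannot be probed directly, so small violations of Lorentz and CPT symmetry are sought as its low energy traces. The Standard Model Extension (SME) [1] organizes this search. Kostelecký and Mewes extended its photon sector to operators of arbitrary mass dimension $d$ [2]. They divided the coefficients into *vacuum* coefficients, which alter the propagation of light at first order, and *vacuum orthogonal* coefficients, which do not.

How completely can Lorentz violation hide from vacuum propagation? Albayrak [3] and Albayrak and Turan [4] studied the CPT-odd vacuum orthogonal coefficients beyond first order. They found a subspace on which the dispersion relation and polarizations are conventional at all orders, provided that additional, spurious roots are discarded. Ferreira, Lisboa-Santos, Maluf and Schreck [5] examined the $d=5$ operator of this kind. They found an extra pole in the propagator, and a residue at the photon pole that turns negative at high momentum. Similar difficulties occur for CPT-even operators [6, 7]. Altschul [8] bounded the same $d=5$ operator through radiative corrections.

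These examples agree with Maxwell theory only at low energies, and there a field redefinition removes the Lorentz violation order by order. They leave open whether a consistent local theory can have exactly the solutions of Maxwell theory and still break Lorentz symmetry irremovably.

We show that it can. The simplest example is

$$
\mathcal L=-\frac14F_{\mu\nu}F^{\mu\nu}-\frac{\gamma}{4}\,\epsilon^{\kappa\lambda\mu\nu}n_\kappa A_\lambda\Box F_{\mu\nu}-\frac{\gamma^2}{2}\,(m^\mu n^\nu F_{\mu\nu})\,\Box\,(m^\rho n^\sigma F_{\rho\sigma}),\tag{1}
$$

where $n^2=0$, $m^2=-1$, $m\cdot n=0$ and $\gamma\ne0$. The second term is the operator of Refs. [5, 8] for a lightlike background. The third term eliminates both the extra pole and the negative residue.

Several of our ideas have precedents. Yngvason [9] and Gaier and Yngvason [10] studied one-component free fields whose two-point function contains a Lorentz violating polynomial. We use a matrix of polynomials with unit determinant. That a positive matrix of this kind can fail to factorize is known in algebra from Parimala's example [11]. The obstruction in our models is different, and comes from helicity. Our treatment of local redefinitions adapts the usual analysis of the Borchers class of a free field [12].

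The paper is organized as follows. Section 2 fixes the notation. Section 3 solves the general vacuum orthogonal model at low energies. Section 4 characterizes and quantizes the transparent models, and decides when their Lorentz violation is removable. Section 5 constructs irremovable models, shows that Eqn. (1) is the only one with $d\le6$, and completes the models of Refs. [3, 4]. Section 6 discusses the results.

## 2. Preliminaries

### 2.1 The Photon Lagrangian

We use the signature $(+,-,-,-)$ and $\epsilon^{0123}=1$. The momentum is $p^\mu=(\omega,\mathbf p)$, with $q=|\mathbf p|$ and $p^2=\omega^2-q^2$. The photon Lagrangian of the SME is

$$
\mathcal L=-\frac14F_{\mu\nu}F^{\mu\nu}+\frac12\epsilon^{\kappa\lambda\mu\nu}A_\lambda(\hat k_{AF})_\kappa F_{\mu\nu}-\frac14F_{\kappa\lambda}(\hat k_F)^{\kappa\lambda\mu\nu}F_{\mu\nu}.\tag{2}
$$

Plane waves $A_\mu e^{-ip\cdot x}$ obey $MA=0$, where $M=M_0+\Pi$ and

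$$
M_0^{\mu\nu}=p^2\eta^{\mu\nu}-p^\mu p^\nu,\qquad
\Pi^{\mu\nu}=2(\hat k_F)^{\mu\alpha\nu\beta}p_\alpha p_\beta-2i\epsilon^{\mu\nu\alpha\beta}(\hat k_{AF})_\alpha p_\beta .\tag{3}
$$

A *model* will mean a Lagrangian (2) with finitely many operators beyond the Maxwell term, all of dimension $d\ge5$. Products and determinants of tensors are taken with one index lowered.

Call a polynomial tensor $K^{\mu\nu}(p)$ *admissible* if $K^{\mu\nu}p_\nu=0$ and if, for real $p$, it is Hermitian and satisfies $K(-p)=\overline{K(p)}$. Such a tensor vanishes at $p=0$. We use the following results of Ref. [2].

- The admissible tensors of degree $d-2$ are exactly the operators of dimension $d$ in Eqn. (3). They are of the $\hat k_{AF}$ form for odd $d$ and of the $\hat k_F$ form for even $d$.
- Their number is $\frac12(d+1)(d-1)(d-2)$ for odd $d$ and $(d+1)d(d-3)$ for even $d$.
- The vacuum coefficients parametrize the restriction of $\Pi$ to the two transverse polarizations at $\omega=q$. Their number is $(d-1)^2$ for odd $d$ and $3(d-1)^2-8$ for even $d$. In particular, for $d=4$ only the multiples of $M_0$ have vanishing restriction.

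### 2.2 Spinors and Helicity

A point of the forward light cone is described by a spinor $\lambda=(\xi,\zeta)\in\mathbb C^2$, defined up to a phase:

$$
\omega+p_z=\xi\bar\xi,\qquad \omega-p_z=\zeta\bar\zeta,\qquad p_x+ip_y=\bar\xi\zeta .\tag{4}
$$

Let $n=(1,0,0,-1)$ and $s=n\cdot p=\omega+p_z$. We use the linear and circular polarization vectors

$$
e_1=\hat x+\frac{p_x}{s}n,\quad e_2=\hat y+\frac{p_y}{s}n,\qquad
\varepsilon_+=\frac{\xi}{\bar\xi}\,\frac{e_1+ie_2}{\sqrt2},\quad \varepsilon_-=\bar\varepsilon_+ .\tag{5}
$$

For every $p$ with $s\neq0$, on or off the cone, $e_i\cdot e_j=-\delta_{ij}$ and $e_i\cdot p=e_i\cdot n=0$. The matrix $C$ of an operator in the basis $\varepsilon_\pm$ is *phase covariant*:

$$
C(e^{i\theta}\lambda)=\Sigma^{-1}C(\lambda)\Sigma,\qquad \Sigma=\mathrm{diag}(e^{2i\theta},e^{-2i\theta}).\tag{6}
$$

Let $f_\pm=p\wedge\varepsilon_\pm$. For an antisymmetric index pair $I$, let $f_I$ be the column $(f_{+I},f_{-I})^T$. A function of $\lambda$ is called *polynomial* if it is a polynomial in $\xi,\zeta,\bar\xi,\bar\zeta$. Appendix A establishes three facts.

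**(H1)** The components of $f_+$ span the quadratic forms in $\xi,\zeta$, and those of $f_-$ span their conjugates. Constant projections separate $f_+$ from $f_-$.

**(H2)** Phase invariant polynomials are polynomials in $p$, and bounded polynomials are constant. A function that becomes polynomial when multiplied by each of two coprime polynomials is itself polynomial. A polynomial in $p$ that vanishes on the forward cone is divisible by $p^2$.

**(H3)** A phase covariant matrix $C$ is polynomial if and only if all the functions

$$
\mathcal C_{IJ}=f_I^T\,C\,\bar f_J\tag{7}
$$

are polynomials in $p$.

## 3. Vacuum Orthogonal Model

### 3.1 Dispersion Relation and Polarization Vectors

Consider any vacuum orthogonal model, with CPT-odd and CPT-even terms both allowed. For $\omega\neq0$ we may set $A_0=0$. The time component of $MA=0$ then follows from the spatial components, because $p_\mu M^{\mu\nu}=0$.

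Fix the direction of $\mathbf p$, and split space into the transverse plane and the radial direction $r$. The entries of $\Pi$ are then polynomials in $\omega$ and $q$. The transverse block vanishes at $\omega=q$ by assumption, and at $\omega=-q$ by the reality condition. It is therefore divisible by $p^2$. Gauge invariance gives $\omega\Pi^{i0}=q\Pi^{ir}$ and $\omega^2\Pi^{00}=q^2\Pi^{rr}$. Hence

$$
-M^{ij}\doteq\begin{pmatrix}p^2(1+B)&\omega u\\ \omega u^\dagger&\omega^2(1+\rho)\end{pmatrix},\tag{8}
$$

with a Hermitian $2\times2$ matrix $B$, a column $u$ and a real scalar $\rho$, all polynomial in $\omega$ and $q$. Since $d\ge5$, $B$ and $\rho$ are at least of first order in the momentum, and $u$ is at least of second order.

At low energies $1+B$ and $1+\rho$ are positive. Eliminating the radial component, we find that the determinant of Eqn. (8) is $\omega^2\det(1+B)$ times the left side of

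$$
\boxed{\,p^2\left[(1+\rho)\,p^2-u^\dagger(1+B)^{-1}u\right]=0\,}\tag{9}
$$

Thus one mode always lies exactly on the light cone. If $u\neq0$ there, Eqn. (8) shows that its polarization is the transverse vector orthogonal to $u$.

For the other mode, divide the bracket by $q^2$ and apply the implicit function theorem at $\omega/q=1$, $q=0$. This gives

$$
\omega^2-q^2=|u|^2\big(1+O(q)\big),\tag{10}
$$

with $u$ evaluated at $\omega=q$. The model is therefore birefringent at second order in the coefficients unless $u$ vanishes on the cone.

In the CPT-odd case $|u|^2=4|(\hat{\mathbf k}_{AF})_\perp|^2$. Ref. [3] found no physical solutions when this quantity is nonzero, and concluded that the CPT-odd vacuum orthogonal model is never birefringent. The matrix used there does not annihilate the gauge vector in this case, and Ref. [4] leaves the case unanalyzed. A counterexample is $\hat k_{AF}^\mu=a\,\omega\,(0,-p_y,p_x,0)$, with $a$ constant. Its two modes obey $p^2=0$ and $p^2=4a^2\omega^2(p_x^2+p_y^2)$.

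### 3.2 The Coefficient Subspace

Call a model *conventional* if both Maxwell polarizations solve it at every real null momentum. By the preceding analysis, this means that it is vacuum orthogonal and that $u=0$ on the cone. Equivalently, $\Pi$ annihilates $p^\perp=\{A: p\cdot A=0\}$ there.

Hermiticity then gives $\Pi^{\mu\nu}=-c\,p^\mu p^\nu$ on the forward cone, for some real function $c$. Both $c\,\xi^2\bar\xi^2$ and $c\,\zeta^2\bar\zeta^2$ are polynomial, so by (H2) $c$ is a polynomial in $p$. It can be chosen real and even, because $\Pi^{00}$ is real and even. It vanishes at $p=0$ because $d\ge5$. Now $\Pi-cM_0$ vanishes on the cone, so it is divisible by $p^2$. Thus every conventional model has the form

$$
\boxed{\,M=(1+c)M_0+p^2K,\qquad K\ \text{admissible}\,}\tag{11}
$$

The converse is immediate. The CPT-odd conventional models are those with $c=0$ and $K$ odd, that is, with $\hat k_{AF}$ equal to $p^2$ times another CPT-odd coefficient.

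At dimension $d$, the tensor $K$ is an arbitrary operator of dimension $d-2$. For even $d$ there is also $c$, which has degree $d-4$ and matters only modulo $p^2$. It contributes $(d-3)^2$ parameters. Table 1 lists the resulting numbers.

**Table 1.** Numbers of coefficients, including Lorentz invariant traces. For every $d\ge5$ the last two columns differ by $2(d-1)(d-3)$.

| $d$ | All | Vacuum orthogonal | Conventional |
|---|---|---|---|
| 5 | 36 | 20 | 4 |
| 6 | 126 | 59 | 29 |
| odd | $\frac12(d+1)(d-1)(d-2)$ | $\frac12d(d-1)(d-3)$ | $\frac12(d-1)(d-3)(d-4)$ |
| even | $(d+1)d(d-3)$ | $(d+1)d(d-3)-3(d-1)^2+8$ | $(d-3)^2+(d-1)(d-2)(d-5)$ |

## 4. Transparent Models

### 4.1 The Absence of Spurious Solutions

Call a model *transparent* if its field equations have exactly the same smooth solutions as Maxwell's equations. This includes plane waves with complex momenta, so runaway solutions are excluded too.

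A transparent model is conventional, and so has the form (11). Since $Kp=0$, we can write $\det(1+c+K)=(1+c)\,\delta$, where $\delta$ is a polynomial with $\delta(0)=1$. For $p^2\ne0$, the determinant of $M$ on $p^\perp$ is $(p^2)^3\delta$. The zeros of $\delta$ are the spurious solutions.

Transparency requires all complex zeros of $\delta$ to lie on the cone. As $p^2$ is irreducible, $\delta$ is then a constant times a power of $p^2$. From $\delta(0)=1$ we obtain $\delta\equiv1$.

On the cone, consider the subspaces $\mathbb Cp\subset p^\perp\subset\mathbb C^4$. The tensor $K$ acts as zero on $\mathbb Cp$ and on $\mathbb C^4/p^\perp$. Consequently

$$
1=\delta=(1+c)\,\det\big[(1+c+K)|_{p^\perp/\mathbb Cp}\big].
$$

Along a null ray $tp$ both factors are polynomials in $t$, so both are constant. Hence $c=0$ on the cone, and $cM_0$ can be absorbed into $p^2K$. We arrive at

$$
\boxed{\,M=TM_0=M_0T,\qquad T=1+K,\qquad K\ \text{admissible},\qquad \det T\equiv1\,}\tag{12}
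$$

Conversely, if Eqn. (12) holds, then $T^{-1}$ is a differential operator of finite order. The equations $MA=0$ and $M_0A=0$ are then equivalent. *The transparent models are therefore exactly those of Eqn. (12).*

No nontrivial model with CPT-odd terms alone is transparent. Indeed, for real timelike $p$, an odd $K$ acts on $p^\perp$ as $i$ times a real antisymmetric $3\times3$ matrix. Its eigenvalues are $0$ and $\pm a$, so $\det T=1-a^2$. Transparency forces $K$ to vanish for all such $p$, and hence identically. The spurious solutions of Refs. [3–5] are thus unavoidable within the CPT-odd sector.

### 4.2 The Propagator

Adding the gauge fixing term $-\frac12(\partial\cdot A)^2$ turns $M$ into $p^2T$. The exact propagator is

$$
\boxed{\,\Delta_{\mu\nu}(p)=\frac{-i\,(T^{-1})_{\mu\nu}}{p^2+i0}\,}\tag{13}
$$

Its numerator is a polynomial, so it has no pole other than the photon pole. The retarded Green function is a finite sum of derivatives of the usual one, and is supported on the forward light cone.

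On the cone, $T$ acts on $p^\perp/\mathbb Cp$. Let $Z$ be its matrix in the basis $\varepsilon_\pm$. It is Hermitian, and the subspace argument of Section 4.1 gives $\det Z=\det T=1$. The residue of Eqn. (13) gives the two-point function

$$
\langle F_I(x)F_J(y)\rangle=\int d\mu\;\mathcal W_{IJ}(p)\,e^{-ip\cdot(x-y)},\qquad \mathcal W_{IJ}=f_I^TZ^{-1}\bar f_J,\tag{14}
$$

where $d\mu=d^3p/(2q(2\pi)^3)$.

The kernel $\mathcal W$ is obtained by contracting $T^{-1}$ with two momenta. It is therefore a polynomial in $p$, and it satisfies $\mathcal W(-p)=\mathcal W(p)^T=\overline{\mathcal W(p)}$. By (H3), $Z^{-1}$ and $Z$ are polynomial. Since $Z(0)=1$ and $\det Z=1$ everywhere, no eigenvalue of $Z$ can pass through zero. Thus $Z$ is positive definite at all momenta.

The field can now be realized on the ordinary photon Fock space, with vacuum $\Omega$:

$$
F_I(x)=\int d\mu\;f_I^TZ^{-1/2}\,a(p)\,e^{-ip\cdot x}+\text{h.c.}\tag{15}
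$$

Here $a=(a_+,a_-)^T$ are the usual annihilation operators, so norms and energies are positive. Because $\mathcal W(-p)=\mathcal W(p)^T$, the commutator is $\mathcal W(i\partial)$ applied to the massless commutator function. It vanishes at spacelike separation. *Every transparent model thus defines a causal quantum field with positive norm and positive energy.*

### 4.3 Local Field Redefinitions

We call two fields *relatively local* if the vacuum expectation value of their commutator vanishes at spacelike separation.

Let a second transparent model have the matrix $Z'$. We say that it is *obtained locally* from the first if the Fock space of $F$ carries a Hermitian, translation covariant, tempered field $G_I$ with two properties. It has the two-point function of the second model, and it is local relative to $F$. Any local redefinition that takes one quantum theory into the other supplies such a $G$. It need not be linear or of finite order. A model is *removable* if Maxwell theory, for which $Z'=1$, can be obtained locally from it.

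#### A test for locality

By Eqn. (15), $F_J(y)\Omega$ has the one-photon wave function $Z^{-1/2}\bar f_Je^{ip\cdot y}$. Suppose that $G$ is Hermitian and that $G_J(y)\Omega$ has the wave function

$$
X\,\bar f_J\,e^{ip\cdot y},\tag{16}
$$

with $X$ measurable and polynomially bounded. Put $C=Z^{-1/2}X$ and define $\mathcal C$ by Eqn. (7). Then

$$
\langle[F_I(x),G_J(0)]\rangle=\int d\mu\,\big(\mathcal C_{IJ}e^{-ip\cdot x}-\overline{\mathcal C_{IJ}}\,e^{ip\cdot x}\big).
$$

If this vanishes for spacelike $x$, its value and time derivative at $x^0=0$ are supported at the origin. Their Fourier transforms are polynomials. Hence both

$$
\frac{\mathcal C_{IJ}(\mathbf p)-\overline{\mathcal C_{IJ}(-\mathbf p)}}{q}\qquad\text{and}\qquad \mathcal C_{IJ}(\mathbf p)+\overline{\mathcal C_{IJ}(-\mathbf p)}
$$

are polynomials in $\mathbf p$. It follows that $\mathcal C_{IJ}$ is a polynomial in $p$ on the cone. By (H3), *relative locality forces $Z^{-1/2}X$ to be polynomial.*

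#### The necessary condition

Let $G$ have the two-point function of the model $Z'$, whose field we call $F'$. Sending $F'_J(y)\Omega$ to $G_J(y)\Omega$ defines an isometry on the one-photon space that commutes with translations.

Its range has null total momentum. Multiphoton states have null total momentum only on a set of measure zero, so the range lies in the one-photon space. An isometry of that space which commutes with all functions of $\mathbf p$ is multiplication by a unitary matrix $W$. Therefore Eqn. (16) holds with $X=WZ'^{-1/2}$.

If $G$ is local relative to $F$, the test shows that $U=(Z^{-1/2}X)Z'=Z^{-1/2}WZ'^{1/2}$ is polynomial. Thus there is a polynomial, phase covariant matrix $U$ such that

$$
U^\dagger ZU=Z'.\tag{17}
$$

Its determinant has modulus one and is therefore constant, so $U^{-1}$ is polynomial as well. Taking $Z'=1$, we see that a removable model has $Z=V^\dagger V$ with $V$ polynomial.

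#### The converse

Suppose that $Z=V^\dagger V$ with $V$ polynomial. Two such factors differ by a unitary polynomial matrix, which is bounded and hence constant. So there is exactly one factor with $V(0)=1$. It is phase covariant, because $\Sigma V(e^{i\theta}\lambda)\Sigma^{-1}$ is another such factor.

The components of $\sum_af_aV_{ab}$ are polynomials with the same phase behavior as $f_b$. By (H1) and (H2), they are combinations of the components of $f_b$ with coefficients polynomial in $p$. There is consequently a polynomial matrix $\mathcal D(p)$, acting on bivectors, with

$$
\mathcal D f_b=\sum_af_aV_{ab},\qquad \mathcal D(0)=1 .
$$

It satisfies $\mathcal D\mathcal W\mathcal D^\dagger=\mathcal W_0$, where $\mathcal W_0$ is the Maxwell kernel.

We must check that $\mathcal D$ can be taken to be a real differential operator. The last identity is polynomial, so by (H2) it also holds on the backward cone. Hence $\mathcal D'(p)=\overline{\mathcal D(-p)}$ satisfies it too. Both $\mathcal W$ and $\mathcal W_0$ are positive semidefinite, with range spanned by $f_\pm$. Therefore $\mathcal D'f_b=\sum_af_aV'_{ab}$ for a matrix $V'$, which is polynomial by (H1) and (H2). It obeys $Z=V'^\dagger V'$ and $V'(0)=1$, so $V'=V$.

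We may thus replace $\mathcal D$ by the real operator $\frac12(\mathcal D+\mathcal D')$. Then $G=\mathcal DF$ is a free Maxwell field, local relative to $F$, and the model is removable. Likewise, $V^{-1}$ expresses $F$ through finitely many derivatives of $G$.

### 4.4 Lorentz and CPT Symmetries

A model that is not removable might still have a hidden Lorentz or CPT symmetry, acting on $F$ in an unusual way. We now exclude this.

A *local Lorentz symmetry* is a strongly continuous unitary representation $\mathcal U$ of $SL(2,\mathbb C)$ on the Fock space with the following properties. It fixes $\Omega$, it transforms the total momentum as a vector, and each field $\mathcal U(\Lambda)F(\Lambda^{-1}x)\mathcal U(\Lambda)^{-1}$ is local relative to $F(x)$.

A *CPT operator* is an antiunitary $\Theta$ with $\Theta^2=1$ that fixes $\Omega$, commutes with the total momentum, and makes $\Theta F(-x)\Theta^{-1}$ local relative to $F(x)$.

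A removable model has both symmetries. It inherits them from the Maxwell field $G$, of which $F$ is a finite sum of derivatives.

#### Lorentz symmetry implies removability

On one-photon states, $\mathcal U(\Lambda)$ must act as $\psi(\lambda)\mapsto W_\Lambda(\lambda)\psi(\Lambda^{-1}\lambda)$ with $W_\Lambda$ unitary. Put $Z_\Lambda(\lambda)=Z(\Lambda^{-1}\lambda)$. The transformed field, with its tensor indices rotated back, has the form (16) with $X=W_\Lambda Z_\Lambda^{-1/2}$. By the locality test,

$$
U_\Lambda=Z^{-1/2}W_\Lambda Z_\Lambda^{1/2}
$$

is polynomial. Hence $(\pi(\Lambda)v)(\lambda)=U_\Lambda(\lambda)\,v(\Lambda^{-1}\lambda)$ defines a representation on polynomial columns $v$. Under it, $v^\dagger Zw$ transforms as a scalar function.

Let $\mathcal F$ be the space of $v$ for which the degree of $v^\dagger Zv$ does not exceed that of $Z$. This space is invariant and contains the constant columns. It is finite dimensional because $|v|^2\le\|Z^{-1}\|\,v^\dagger Zv$. Strong continuity of $\mathcal U$ makes $\pi(\Lambda)v$ continuous in $\Lambda$ in the local $L^2$ sense, so $\pi$ is continuous on $\mathcal F$.

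Evaluation at $\lambda=0$ maps $\mathcal F$ onto $\mathbb C^2$, where the group acts by the unitary matrices $U_\Lambda(0)$. Continuous finite dimensional representations of $SL(2,\mathbb C)$ are completely reducible, and the unitary ones are trivial. There are therefore invariant columns $v_\pm\in\mathcal F$ whose values at $0$ are the standard basis vectors.

The polynomials $v_a^\dagger Zv_b$ are then invariant. The group is transitive on nonzero spinors, so they are constant and equal $\delta_{ab}$. The matrix $U=(v_+,v_-)$ satisfies $U^\dagger ZU=1$, and the model is removable.

#### CPT symmetry implies removability

On one-photon states, $\Theta$ must act as $\psi\mapsto W\bar\psi$ with $W$ unitary. The condition $\Theta^2=1$ says that $W^T=W$. Since $f_J=\sigma_1\bar f_J$, the transformed field has the form (16) with $X=W\bar Z^{-1/2}\sigma_1$. Hence $Z^{-1/2}W\bar Z^{-1/2}$ is polynomial.

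Let $J=i\sigma_2$. Every $2\times2$ matrix $Q$ with unit determinant obeys $Q^TJ=JQ^{-1}$. As $\bar Z=Z^T$, the matrix

$$
Y=Z^{-1/2}W\bar Z^{-1/2}J=Z^{-1/2}(WJ)Z^{1/2}
$$

is polynomial and satisfies $Y^\dagger ZY=Z$. It is traceless, because $W$ is symmetric and $J$ is antisymmetric. Its determinant has modulus one and so is constant. After multiplying $Y$ by a phase, we have $Y^2=1$.

The projections $\frac12(1\pm Y)$ are polynomial matrices of rank one. By unique factorization they can be written as $v_\pm w_\pm^T$ with polynomial columns. They sum to the identity, so $U=(v_+,v_-)$ has a polynomial inverse and a constant determinant.

The columns $v_\pm$ belong to the eigenvalues $\pm1$ of $Y$, so $v_+^\dagger Zv_-=0$. Thus $U^\dagger ZU$ is diagonal with constant determinant. Its two entries must be positive constants, and rescaling the columns gives $U^\dagger ZU=1$.

We have shown that, for every transparent model,

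$$
\boxed{\begin{gathered}\text{removable}\iff Z=V^\dagger V\ \text{with } V \text{ polynomial}\\ \iff\text{a local Lorentz symmetry exists}\iff\text{a CPT operator exists}\end{gathered}}\tag{18}
$$

If $\hat k_{AF}=0$, then $T$ is real and $Z=\sigma_1\bar Z\sigma_1$. The choice $W=\sigma_1$ then gives a CPT operator. *Every CPT-even transparent model is therefore removable.* Together with Section 4.1, this shows that an irremovable model needs both CPT-odd and CPT-even terms.

## 5. Special Model Analysis

### 5.1 Lightlike Models at All Orders

Let $g(p)$ be any real even polynomial, and put $\phi=s\,g$. Define $T_g$ to fix $n$ and $p$, and to act on $e_1,e_2$ by the matrix

$$
\begin{pmatrix}1&-i\phi\\ i\phi&1+\phi^2\end{pmatrix}=V_g^\dagger V_g,\qquad V_g=1-i\phi E,\qquad E=\begin{pmatrix}0&1\\0&0\end{pmatrix}.\tag{19}
$$

For $s\ne0$ these four vectors form a basis, and $\det T_g=1$.

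With $m=\hat y$ we have $s\,e_2=(n\cdot p)m-(m\cdot p)n$. Also

$$
s\,(e_1^\mu e_2^\nu-e_2^\mu e_1^\nu)=-\epsilon^{\mu\nu\alpha\beta}n_\alpha p_\beta ,
$$

since both sides are antisymmetric, annihilate $n$ and $p$, and have the same $12$ component. Therefore $K_g=T_g-1$ is

$$
K_g^{\mu\nu}=-ig\,\epsilon^{\mu\nu\alpha\beta}n_\alpha p_\beta-g^2\,(s\,e_2)^\mu(s\,e_2)^\nu .\tag{20}
$$

All denominators have cancelled, and $K_g$ is admissible. The model is transparent by Eqn. (12). Its coefficients are

$$
\hat k_{AF}^\mu=\tfrac12p^2g\,n^\mu,\qquad \hat k_F^{\kappa\lambda\mu\nu}=-\tfrac12p^2g^2\,(m\wedge n)^{\kappa\lambda}(m\wedge n)^{\mu\nu}.
$$

For constant $g=\gamma$, this is the Lagrangian (1). In the helicity basis, Eqn. (19) becomes

$$
Z_g=\begin{pmatrix}1+\phi+\frac12\phi^2&-\frac12g^2\bar\xi^4\\[2pt]-\frac12g^2\xi^4&1-\phi+\frac12\phi^2\end{pmatrix}.\tag{21}
$$

The factorization (19) does not make the model removable, because $V_g$ is not polynomial in the helicity basis. To see that no other factor will do, suppose more generally that $U^\dagger Z_gU=Z_{g'}$ as in Eqn. (17).

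Write $U$ in the basis $e_1,e_2$. Then $W=V_gUV_{g'}^{-1}$ is unitary. Use the phase freedom to make $\xi$ real and positive. The entries of $W$ are then polynomials in $\zeta,\bar\zeta,\xi$ and $\xi^{-1}$. Being bounded, they are constant. Hence

$$
U=W+is\,(g\,EW-g'\,WE)+s^2gg'\,EWE,\qquad s=\xi\bar\xi .\tag{22}
$$

Let a tilde denote matrix elements in the basis $(e_1\pm ie_2)/\sqrt2$. By Eqn. (5), the helicity flipping elements are

$$
U_{+-}=(\bar\xi/\xi)^2\,\tilde U_{+-},\qquad U_{-+}=(\xi/\bar\xi)^2\,\tilde U_{-+}.
$$

These must be polynomial, so $\xi^2$ divides $\tilde U_{+-}$ and $\bar\xi^2$ divides $\tilde U_{-+}$. The first term of Eqn. (22) then gives $\tilde W=\mathrm{diag}(w_+,w_-)$, with $|w_\pm|=1$. Since $\tilde E_{+-}=-i/2$,

$$
\tilde U_{+-}=\tfrac12\xi\bar\xi\,(w_-g-w_+g')+(\text{a multiple of }\xi^2).
$$

Thus $\xi$ divides $w_-g-w_+g'$. The condition $\xi=0$ describes the ray $p=\omega n$. We conclude that the model $g'$ can be obtained locally from the model $g$ only if

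$$
\boxed{\,|g(\omega n)|=|g'(\omega n)|\quad\text{for all }\omega>0\,}\tag{23}
$$

Maxwell theory is the case $g'=0$. *Hence the model $T_g$ is irremovable whenever $g$ does not vanish identically on this ray.* By Eqn. (18), it then has no local Lorentz symmetry and no CPT operator. The models $g=\gamma\,\omega^{2N}$, with $\gamma>0$ and $N=0,1,2,\dots$, are pairwise inequivalent, and their lowest operator has dimension $2N+5$.

### 5.2 Leading Order Transparent Model

Now consider an arbitrary transparent model with $d\le6$. Then $K=K_1+K_2$, where $K_1^{\mu\nu}=-i\epsilon^{\mu\nu\alpha\beta}b_\alpha p_\beta$ for a constant vector $b$, and $K_2$ is real, symmetric and quadratic in $p$. In the helicity basis,

$$
Z=\begin{pmatrix}1+\ell+\chi&\beta\\ \bar\beta&1-\ell+\chi\end{pmatrix},\qquad \ell=b\cdot p .\tag{24}
$$

The form of the $K_1$ contribution follows from Eqn. (21) by rotation and linearity, since null vectors span spacetime. The polynomials $\chi$ and $\beta$ come from $K_2$ and have degree four in the spinors. By Eqn. (6), $\beta$ is a quartic form in $\bar\xi,\bar\zeta$ alone.

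Separating the degrees in $\det Z=1$ gives

$$
2\chi=\ell^2,\qquad \ell^4=4\beta\bar\beta .
$$

The right side of the second equation is a product of linear forms. So $\ell$ either vanishes or is a product of two linear forms. But $\ell$ is a bilinear form in $\lambda$ and $\bar\lambda$ whose determinant is proportional to $b^2$. Hence $b^2=0$.

After a rotation, $b=\gamma n$ and $\ell=\gamma\xi\bar\xi$. Then $\beta$ equals $-\frac12\gamma^2\bar\xi^4$ times a constant phase, which a further rotation about the $z$ axis removes. Thus $Z$ agrees with Eqn. (21) for $g=\gamma$.

The difference $K-K_\gamma$ is now an operator of dimension four with vanishing transverse block. By Section 2.1 it equals $aM_0$ for some constant $a$. The quadratic part of $\det T=1$ reads $\mathrm{tr}K_2=\frac12\mathrm{tr}K_1^2$, and the right side is the same for the two models. So $3ap^2=0$, and $a=0$.

*The transparent models with $d\le6$ are exactly those of Eqn. (1). All of them with $\gamma\neq0$ are irremovable.*

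### 5.3 Completion of the CPT-odd Models

Finally, take any conventional CPT-odd model, $M=M_0+p^2K_o$ with $K_o$ odd and admissible. Fix any dimension $D$.

Choose four linearly independent null vectors $n_a$ with unit time component. Rotating the construction of Section 5.1 gives an operator $T_{a,g}$ for each of them. For a product $R$ of such operators, let $R^\dagger$ be the product in reverse order. Then $R^\dagger R-1$ is admissible and $\det R=1$.

We construct $R$ by induction, starting from $R=1$. Suppose that the odd part of $R^\dagger R$ agrees with $K_o$ in all degrees below an odd number $j$. The discrepancy in degree $j$ is admissible. It therefore equals $-i\epsilon^{\mu\nu\alpha\beta}h_\alpha p_\beta$, with $h$ real and homogeneous of degree $j-1$.

Write $h=2\sum_ag_an_a$ and replace $R$ by $R\prod_aT_{a,g_a}$. By Eqn. (20), $R^\dagger R$ is unchanged below degree $j$, and in degree $j$ it changes by exactly the discrepancy. After finitely many steps, the odd part agrees with $K_o$ through degree $D-4$, which corresponds to dimension $D$.

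Now choose $N$ with $2N+5>D$, and set

$$
\boxed{\,T=R^\dagger\,T_g\,R,\qquad g=\gamma\,\omega^{2N},\qquad \gamma>0\,}\tag{25}
$$

The middle factor changes nothing through dimension $D$. Moreover, $T-1$ is admissible and $\det T=1$, so the model is transparent.

On the cone, $Z=r^\dagger Z_gr$. Here $r$ is the product of the helicity matrices of the factors of $R$, so it is phase covariant, polynomial and of unit determinant. A polynomial factorization of $Z$ would give one of $Z_g$, which Section 5.1 excludes. Similarly, a matrix $U$ relating two of the models (25) would give the matrix $rUr^{-1}$ relating the corresponding $Z_g$. By Eqn. (23), they would have the same $\gamma$.

*For every conventional CPT-odd model and every $D$, there is therefore a continuum of pairwise inequivalent transparent models with the same CPT-odd coefficients through dimension $D$. None is removable, and none has a local Lorentz symmetry or a CPT operator.*

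## 6. Discussion and Conclusion

Refs. [3, 4] showed that CPT-odd Lorentz violation can be absent from the low energy propagation of light. We have determined exactly which coefficients have this property, in both the CPT-odd and the CPT-even sector. We have also shown that the restriction to low energies is unnecessary. The spurious solutions can be eliminated by finitely many further terms, leaving a causal theory with positive norm and energy whose solutions are those of Maxwell theory. Table 2 summarizes the classes of models.

**Table 2.** Vacuum orthogonal models and their properties.

| Class | Condition | Vacuum propagation | Lorentz and CPT symmetry |
|---|---|---|---|
| Not conventional | $u\neq0$ on the cone | Birefringent at second order | Not analyzed further |
| Conventional, not transparent | Eqn. (11) but not Eqn. (12) | Maxwell waves and spurious solutions | Not analyzed further |
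| Transparent, removable | Eqn. (12), $Z$ factorizes | Exactly Maxwell | Both present |
| Transparent, irremovable | Eqn. (12), $Z$ does not factorize | Exactly Maxwell | Both absent |

CPT violation is known to imply Lorentz violation in local field theory [13]. Among transparent models, Eqn. (18) supplies the converse as well. The standard requirement $\Theta^2=1$ is essential to our proof. It excludes the antisymmetric choice $W\propto J$, which passes the polynomial test for every $Z$.

Although transparent models do not affect propagation, they do affect emission. By Eqn. (14), a conserved current with helicity amplitudes $j=(j_+,j_-)^T$ radiates $\int d\mu\,j^\dagger Z^{-1}j$ photons. In the model (1), the rate for a current with amplitudes of a single helicity $\pm$ is multiplied by

$$
1\mp\gamma\,n\cdot p+\tfrac12\gamma^2(n\cdot p)^2 ,
$$

which is positive at all energies.

The results have three limitations. First, irremovability refers to the full theory and to strictly local transformations. The derivative expansion of $A\to T^{-1/2}A$ still moves the Lorentz violation into the matter couplings order by order, and the nonlocal factor $Z^{1/2}$ converts the free field into Maxwell's exactly. Nonlocal redefinitions are familiar in the SME [14]; what is shown here is that no local one can replace them. Second, we have treated the free photon field and external currents, and have not studied loops with dynamical matter. Third, above dimension six the transparent models are characterized by Eqn. (12), but we have not enumerated them.

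## References

[1] D. Colladay and V. A. Kostelecký, *Lorentz-violating extension of the standard model*, Phys. Rev. D **58**, 116002 (1998).

[2] V. A. Kostelecký and M. Mewes, *Electrodynamics with Lorentz-violating operators of arbitrary dimension*, Phys. Rev. D **80**, 015020 (2009).

[3] S. Albayrak, *A Lorentz Violating Theory: Its Nonminimal Extension in the Photon Sector*, M.S. thesis, Middle East Technical University (2016).

[4] S. Albayrak and İ. Turan, *CPT-odd photon in vacuum-orthogonal model*, arXiv:1505.07584.

[5] M. M. Ferreira Jr., L. Lisboa-Santos, R. V. Maluf and M. Schreck, *Maxwell electrodynamics modified by a CPT-odd dimension-five higher-derivative term*, arXiv:1903.12507.

[6] M. Schreck, *Quantum field theoretic properties of Lorentz-violating operators of nonrenormalizable dimension in the photon sector*, arXiv:1312.4916.

[7] R. Casana et al., *Maxwell electrodynamics modified by CPT-even and Lorentz-violating dimension-6 higher-derivative terms*, arXiv:1802.07890.

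[8] B. Altschul, *Bounds on vacuum-orthogonal Lorentz and CPT violation from radiative corrections*, arXiv:1904.13042.

[9] J. Yngvason, *A note on essential duality*, Lett. Math. Phys. **31**, 127 (1994).

[10] J. Gaier and J. Yngvason, *Geometric modular action, wedge duality and Lorentz covariance are equivalent for generalized free fields*, arXiv:math-ph/9910032.

[11] S. Parimala, *Failure of a quadratic analogue of Serre's conjecture*, Amer. J. Math. **100**, 913 (1978).

[12] H. Epstein, *On the Borchers class of a free field*, Nuovo Cimento **27**, 886 (1963).

[13] O. W. Greenberg, *CPT violation implies violation of Lorentz invariance*, Phys. Rev. Lett. **89**, 231602 (2002).

[14] R. Lehnert, *Non-local on-shell field redefinition for the SME*, arXiv:hep-th/0609162.

## Appendix A. Helicity Basis

From Eqns. (4) and (5),

$$
\sqrt2\,\varepsilon_+^\mu=\frac{\xi}{\bar\xi}\left(\frac\zeta\xi,\,1,\,i,\,-\frac\zeta\xi\right).
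$$

The electric components $f_+^{0j}=\omega\varepsilon_+^j-p^j\varepsilon_+^0$ are therefore

$$
\sqrt2\,(f_+^{01}-if_+^{02})=\xi^2,\qquad \sqrt2\,f_+^{03}=-\xi\zeta,\qquad \sqrt2\,(f_+^{01}+if_+^{02})=-\zeta^2 .
$$

The plane spanned by $p$ and $\varepsilon_+$ is totally null, so $f_+$ is an eigenvector of the duality operation. Its magnetic components are thus fixed multiples of its electric ones, and $f_-=\bar f_+$ has the opposite eigenvalue. This proves (H1). It also identifies $f_+$ with the usual bivector $\lambda\otimes\lambda$, so that $f_\pm(\Lambda\lambda)=\Lambda f_\pm(\lambda)$.

For (H2), a phase invariant monomial contains equal numbers of barred and unbarred variables. It is therefore a product of the bilinears in Eqn. (4) and their conjugates. The four variables $\xi,\zeta,\bar\xi,\bar\zeta$ are algebraically independent coordinates on $\mathbb R^4$, so bounded polynomials are constant and factorization is unique. If $hP_1$ and $hP_2$ are polynomial, the reduced denominator of $h$ divides both $P_1$ and $P_2$. It is constant when they are coprime. Lastly, modulo $p^2$ any polynomial in $p$ has the form $P_0(\mathbf p)+\omega P_1(\mathbf p)$. Since $|\mathbf p|$ is not a rational function, this vanishes on the forward cone only if $P_0=P_1=0$.

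For (H3), suppose first that $C$ is polynomial and phase covariant. Then $\mathcal C_{IJ}$ is a phase invariant polynomial, hence a polynomial in $p$. Conversely, by (H1), constant combinations of the $\mathcal C_{IJ}$ isolate each entry $C_{ab}$ multiplied by a monomial in $\xi,\bar\xi$. Other combinations isolate it multiplied by a monomial in $\zeta,\bar\zeta$. The two monomials are coprime, so $C_{ab}$ is polynomial by (H2).
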